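\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,titlesec,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\titleformat*{\section}{\normalsize \bfseries \filcenter}
\titleformat*{\subsection}{\normalsize \bfseries}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Hom}{Hom}
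\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title{\normalsize \textbf{Generation and monodromy for the full monomially admissible Fukaya-Seidel category}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hanlon showed that rotating a coefficient of the Laurent polynomial mirror to a smooth projective toric variety acts on monomially admissible Lagrangian sections as tensor product with a line bundle, provided that the monomial division is adapted to the fan. We prove this on the whole monomially admissible Fukaya-Seidel category, assuming only that the Hamiltonians defining the monodromy exist. Their existence determines a complete simplicial fan, the sections generate, and the category is derived equivalent to coherent sheaves on the resulting toric stack. After a change in the class of almost complex structures, every complete simplicial fan occurs, including the non-projective ones. We also identify individual monodromies for divisions, such as thickened tropical ones, that need not be adapted to any fan.
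\end{abstract}

\section{Introduction}

Let $N\simeq\Z^n$ be a lattice, let $A\subset N\setminus\{0\}$ be a finite set whose convex hull has the origin in its interior, and let
\[ W=\sum_{\alpha\in A}c_\alpha z^\alpha, \qquad c_\alpha\in\C^*. \]
Equip $(\C^*)^n$ with a toric K\"ahler form whose moment map $\mu$ is onto $N_\R$. A monomial division $\Delta$, introduced by Hanlon \cite{Han19}, assigns to each monomial a closed set $C_\alpha\subset N_\R$ containing the region where a suitable power of that monomial dominates. The objects of the monomially admissible Fukaya-Seidel category $\cF_\Delta(W)$ are exact Lagrangian branes on which $c_\alpha z^\alpha$ is positive over $C_\alpha$ near infinity.

Each $(n_\alpha)\in\Z^A$ gives a loop of Laurent polynomials
\begin{equation}\label{loop}
\sum_{\alpha\in A}c_\alpha e^{in_\alpha s}z^\alpha,\qquad s\in[0,2\pi].
\end{equation}
Its monodromy on $\cF_\Delta(W)$ is defined by the flow of a \emph{twisting Hamiltonian}, that is, a function $h(\mu)$ with $dh(\alpha)=-2\pi n_\alpha$ on $C_\alpha$ near infinity. We call $\Delta$ \emph{twistable} if every loop \eqref{loop} has a twisting Hamiltonian.

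Suppose that $A$ consists of the primitive generators of the fan of a smooth projective toric variety and that $\Delta$ is adapted to this fan, meaning that $C_\alpha$ lies inside the star of $\alpha$. The main theorem of \cite{Han19} identifies the monodromy with $(\cdot)\otimes\cO(\sum n_\alpha D_\alpha)$ on the subcategory of Lagrangian sections of $\mu$. Generation of $\cF_\Delta(W)$ by sections, and with it the description of the monodromy on other objects, is left there as an expectation \cite[Sections 3.3 and 4.1]{Han19}. We prove it and remove the hypotheses on $A$ and $\Delta$ as well.

In the statement, a \emph{division} is either a monomial division or the mild generalization in Definition \ref{division}. The category $\cF_\Delta(W)$ may be built from any countable set of admissible branes that contains a section and is closed under monodromy. For a complete simplicial fan $\Sigma$ with chosen lattice generators $A_\Sigma$ of its rays, $\cX_\Sigma$ denotes the smooth toric Deligne-Mumford stack of \cite{BCS05}. All categories are linear over $\C$, and $D^b\Coh$ means its dg enhancement.

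\begin{thm}\label{main}
A twistable division $\Delta$ determines a complete simplicial fan $\Sigma=\Sigma_\Delta$ with generators $A_\Sigma\subset A$. There is a quasi-equivalence
\[ \Tw\cF_\Delta(W)\simeq D^b\Coh(\cX_\Sigma) \]
that identifies the monodromy action of $\Z^A$ with the action by $(\cdot)\otimes\cO\big(\sum_{\alpha\in A_\Sigma}n_\alpha D_\alpha\big)$. In particular, the action factors through $\Pic(\cX_\Sigma)$. Sections correspond to line bundles and generate. If $\Delta$ is adapted to a fan, then $\Sigma_\Delta$ is that fan.
\end{thm}

For a monomial division, $\Sigma_\Delta$ is the normal fan of an explicit polytope (Proposition \ref{normalfan}). Non-projective fans therefore need the generalization, which changes the almost complex structures at infinity and leaves the objects and twisting Hamiltonians as they are.

\begin{thm}\label{allfans}
Let $\Sigma$ be any complete simplicial fan with lattice generators $A$. For any toric K\"ahler form as above, the combinatorial division of $\Sigma$ carries the structure of a twistable division with $\Sigma_\Delta=\Sigma$. Thus Theorem \ref{main} applies to $\cX_\Sigma$, and in particular to every smooth complete toric variety.
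\end{thm}

When $\Delta$ is not twistable, some of the loops \eqref{loop} may still act. Theorem \ref{thick} shows that these also act by line bundles, under a fully faithful embedding into some $D^b\Coh(\cX_\Sigma)$, provided that the $C_\alpha$ have overlaps of positive width and the objects are admissible outside a common compact set. This includes every tropical division with positive overlap parameter for which the category is defined. We do not treat divisions that are neither twistable nor of this kind.

\subsection{Example: a weighted projective line}

Take $W=z^2+z^{-1}$ with $C_2=[0,\infty)$ and $C_{-1}=(-\infty,0]$. Here $\cX_\Sigma=\mathbb{P}(1,2)$. An admissible curve can have two ends at $\mu=+\infty$, with arguments $0$ and $\pi$. There are two U-shaped arcs joining these ends, one on each side of the cylinder, and neither is a section. Either arc meets the pushoffs of the sections mirror to $\cO(k)$ in zero points and one point alternately as $k$ varies. By Theorem \ref{main}, the arcs are therefore mirror, up to shift, to the two simple sheaves at the orbifold point. Rotating the coefficient of $z^2$ once turns the end of the cylinder through an angle $\pi$. This exchanges the arcs, as tensoring by $\cO(1)$ exchanges the sheaves.

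\subsection{Outline of proof}

A Lagrangian on which $\arg z^\alpha$ is constant is invariant under translating $\mu$ in the direction $\alpha$. Following these translations backwards brings any point of an admissible Lagrangian into a compact set. For the twisting Hamiltonians, this observation produces the fan. For an arbitrary object, it shows that the ends consist of translates of a compact piece.

This control lets us bend the ends into cones without changing the holomorphic polygons bounded by a given finite list of objects. Being a retract of a twisted complex is witnessed by a finite list, so we can import split-generation from a partially wrapped Fukaya category.

The remaining argument uses only the Floer cohomology groups of sections and their products in degree zero. These products give the Cox ring, and truncation gives an equivariant functor from complexes of free modules over it. Generation and Serre vanishing show that the functor descends to an equivalence from $D^b\Coh(\cX_\Sigma)$ when $\Sigma$ is projective. We reduce the general case to a projective refinement.

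\subsection{Relationship to other results}

Mirror symmetry for Lagrangian sections originates with Abouzaid \cite{Abo09}. The work closest to ours, after \cite{Han19}, is that of Hanlon and Hicks \cite{HH22}. For smooth projective toric varieties, they embed the monomially admissible \emph{sections} in a partially wrapped category, prove that these generate it, and extend the monodromy to it. Barbieri, Hanlon, and Hicks \cite{BHH26} extend this to semiprojective toric stacks; see also \cite{HHH26}. Those embeddings are not defined on the other objects of $\cF_\Delta(W)$, and the complete fans they treat are projective. They do cover non-complete fans, which we do not consider.

On the side of constructible sheaves, the correspondence of \cite{FLTZ11} was proved without projectivity by Kuwagaki \cite{Kuw20}, and \cite{GPS24a} translates it to partially wrapped categories. Bose and Williams \cite{BW25} realize the Picard group action on sheaves through contact isotopies. We use the main theorem of \cite{GPS24a} to find generators, but Theorem \ref{main} does not use any earlier toric mirror equivalence.

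Several ideas are borrowed. Comparing two models of Floer theory by monotonicity, and computing a product by a constant triangle, both appear in \cite{Han19}. Our bending of ends is analogous to that of \cite{HH22} for sections and of \cite{GPS24b} for products. The generating sections are versions of the Bondal-Thomsen line bundles (see \cite{HH22,HHH26}). Stops with phases, and K\"ahler potentials fitted to a polytope, appear in work of Zhou \cite{Zho20}.

\subsection{Organization}

Section \ref{geometry} constructs the fan, proves Theorem \ref{allfans}, and describes admissible Lagrangians at infinity. Section \ref{category} recalls the category and proves split-generation. Section \ref{monodromy} proves Theorem \ref{main} and then treats tropical and non-twistable divisions.

\section{Divisions and admissible Lagrangians}\label{geometry}

Let $M$ be the lattice dual to $N$. We identify both $N_\R$ and $M_\R$ with Euclidean $\R^n$. In action-angle coordinates, $(\C^*)^n$ is
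\[ Y=N_\R\times T=T^*T,\qquad T=M_\R/2\pi M,\qquad \lambda=\mu\cdot d\theta,\qquad\omega=d\lambda. \]
A function $h(\mu)$ has time-one flow $\phi_h(\mu,\theta)=(\mu,\theta+dh_\mu)$. ``Near infinity'' means outside a compact set, and $\equiv$ means equality modulo $2\pi$. Lagrangians are exact and properly embedded.

\subsection{Divisions}

\begin{df}\label{division}
A \emph{division} $\Delta$ consists of closed sets $C_\alpha\subset N_\R$, smooth functions $f_\alpha$ on $N_\R$, and constants $k_\alpha>0$, for $\alpha\in A$, satisfying the following near infinity.
\begin{enumerate}[label=(D\arabic*)]
\item The function $G=\max_\alpha k_\alpha f_\alpha$ tends to $+\infty$, and at each $\mu$ the maximum is attained by some $\alpha$ with $\mu\in C_\alpha$.
\item There is a Riemannian metric $g$ on $N_\R$ with $g(\alpha,\cdot)=df_\alpha$ at every point of $C_\alpha$.
\end{enumerate}
\end{df}

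A \emph{monomial division} \cite[Definition 2.1]{Han19} is the case $f_\alpha=\log|c_\alpha z^\alpha|$. Condition (D2) is then automatic. Indeed, $\mu=\nabla\varphi(u)$ for $u=\Log z$ and a K\"ahler potential $\varphi$, and we can take $g(v,v')=v\cdot du(v')$.

A Lagrangian is \emph{admissible with angles} $a\in\R^A$ if $\alpha\cdot\theta\equiv a_\alpha$ on it over $C_\alpha$ near infinity, for each $\alpha$. Objects of $\cF_\Delta(W)$ have angles $-\arg c_\alpha$. A smooth function $h$ has \emph{slopes} $a$ if $dh(\alpha)=a_\alpha$ on $C_\alpha$ near infinity, and then $\phi_h$ adds $a$ to the angles of a Lagrangian. Thus $\Delta$ is twistable exactly when there are functions $H_\alpha$ with
\begin{equation}\label{Halpha}
dH_\alpha(\beta)=\delta_{\alpha\beta}\quad\text{on $C_\beta$ near infinity, for all }\alpha,\beta\in A.
\end{equation}
In that case, the flow of $\sum(\arg c_\alpha)H_\alpha$ reduces us to positive coefficients. We assume that $c_\alpha>0$ until Section \ref{tropical}.

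Let $\Sigma$ be a complete simplicial fan with generators $A_\Sigma\subset A$. Each point can be written uniquely as $\mu=\sum t_\alpha(\mu)\alpha$ with nonnegative coefficients supported on a cone. We set $t_\alpha=0$ for $\alpha\notin A_\Sigma$. The open star of $\alpha$ is $\{t_\alpha>0\}$, and $\Delta$ is \emph{adapted} to $\Sigma$ if $t_\alpha>0$ on $C_\alpha$ near infinity. A \emph{combinatorial division}, for $A=A_\Sigma$, is a family of closed cones with
\[ \{t_\alpha\geq\tfrac12\max\nolimits_\beta t_\beta\}\subset C_\alpha\subset\{t_\alpha>0\}\cup\{0\}. \]
This includes the slightly shrunken stars of \cite[Definition 2.8]{Han19}.

\begin{prop}\label{mollify}
If $t_\alpha\geq\eps>0$ on $C_\alpha$ near infinity for all $\alpha$, then functions satisfying \eqref{Halpha} exist. For a combinatorial division, they can be chosen so that $f_\alpha=H_\alpha$ and $k_\alpha=1$ satisfy (D1) and (D2).
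\end{prop}
\begin{proof}
As in \cite[Proposition 2.13]{Han19}, let $H_\alpha$ be the convolution of $t_\alpha$ with an even mollifier of small support. On the open star of $\beta$, the derivative of $t_\alpha$ along $\beta$ is $\delta_{\alpha\beta}$. This gives \eqref{Halpha}.

For a combinatorial division, (D1) holds because $H_\alpha-t_\alpha$ is bounded. Put $g=\sum_\alpha dH_\alpha\otimes dH_\alpha$. The mollifier is even, so $\sum H_\alpha(\mu)\alpha=\mu$. Hence $\sum dH_\alpha(v)\alpha=v$, and $g$ is positive definite. By \eqref{Halpha}, $g(\beta,\cdot)=dH_\beta$ on $C_\beta$ near infinity.
\end{proof}

\subsection{The fan of a twistable division}

From now until Section \ref{tropical}, $\Delta$ is twistable. We fix functions $H_\alpha$ as in \eqref{Halpha}, and write $H=(H_\alpha)\colon N_\R\to\R^A$ and $e_\alpha$ for the basis vectors of $\R^A$.

\begin{lem}\label{flow}
Let $L$ be admissible with angles $a$. Choose $y$ so large that admissibility, (D1), (D2), and \eqref{Halpha} hold on $\{G\geq y\}$. For each $(\mu,\theta)\in L$ with $G(\mu)>y$, there are $s_\alpha\geq0$ such that $\mu_0=\mu-\sum s_\alpha\alpha$ satisfies
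\[ (\mu_0,\theta)\in L,\qquad G(\mu_0)=y,\qquad H_\alpha(\mu)=H_\alpha(\mu_0)+s_\alpha, \]
and $\alpha\cdot\theta\equiv a_\alpha$ whenever $s_\alpha>0$. The same holds, with equality in place of $\equiv$, for the graph of $dh$ in $N_\R\times M_\R$ when $h$ has slopes $a$.
\end{lem}
\begin{proof}
The manifold $L^+=L\cap\{G>y\}$ is covered by the finitely many closed subsets where $\mu\in C_\alpha$ and $k_\alpha f_\alpha=G$. Let $L_\alpha$ be the closure of the interior of this subset, both taken in $L^+$. A finite union of nowhere dense sets is nowhere dense, so the $L_\alpha$ still cover $L^+$. At points of $L_\alpha$, the form $d(\alpha\cdot\theta)$ vanishes on $TL$. Since $L$ is Lagrangian, the vector $(\alpha,0)$ is tangent to $L$ there.

Consider the differential inclusion on $L^+$
\[ \dot x\in-\conv\{(k_\alpha\alpha,0) : x\in L_\alpha\}. \]
The right side is upper semicontinuous with nonempty compact convex values. Such an inclusion has an absolutely continuous local solution from any initial point \cite[Chapter 2, Section 1]{AC84}. Take a maximal solution starting at $(\mu,\theta)$. Along it, $\theta$ is constant and $\dot\mu=-\sum\tau_\alpha k_\alpha\alpha$, where the $\tau_\alpha\geq0$ are measurable, sum to one, and vanish when $x\notin L_\alpha$.

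When $x\in L_\alpha$, the nonnegative function $G-k_\alpha f_\alpha$ vanishes. So at almost every such time,
\[ \dot G=k_\alpha df_\alpha(\dot\mu)=g(k_\alpha\alpha,\dot\mu). \]
Averaging with the weights $\tau_\alpha$ gives $\dot G=-g(\dot\mu,\dot\mu)\leq0$. The solution therefore stays in a compact subset of $L$. Also $\dot H_\alpha=-\tau_\alpha k_\alpha$, so $\sum H_\alpha$ decreases at a rate of at least $\min k_\alpha$. The solution must end in finite time, and by maximality it ends on $\{G=y\}$. Set $s_\alpha=\int\tau_\alpha k_\alpha$.
\end{proof}

\begin{df}
A Lagrangian is \emph{$\Sigma$-tame with angles} $a\in\R^{A_\Sigma}$ if, for some $R>0$ and every $\alpha\in A_\Sigma$, it satisfies $\alpha\cdot\theta\equiv a_\alpha$ over $\{t_\alpha\geq R\}$. A function $h$ is \emph{$\Sigma$-tame with slopes} $a$ if $dh(\alpha)=a_\alpha$ on these sets.
\end{df}

\begin{prop}\label{fan}
There is a unique complete simplicial fan $\Sigma_\Delta$, with generators in $A$, such that $H_\alpha-t_\alpha$ is bounded for all $\alpha\in A$. It does not depend on the choice of the $H_\alpha$. Every admissible Lagrangian, and every function having slopes, is $\Sigma_\Delta$-tame. If $\Delta$ is adapted to $\Sigma$, then $\Sigma_\Delta=\Sigma$.
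\end{prop}
\begin{proof}
Apply Lemma \ref{flow} to the graph of each $dH_\beta$, with a common $y$. Let $R$ exceed all $|H_\alpha|$ on $\{G\leq y\}$, and put $U_\alpha=\{H_\alpha>R\}$. Each $dH_\beta$ takes all its values on $\{G\leq y\}$, so $H$ is Lipschitz. At a point of $U_\alpha$ we have $s_\alpha>0$. Hence
\begin{equation}\label{onU}
dH(\alpha)=e_\alpha\ \text{ on }U_\alpha,\qquad\text{and}\qquad \mu-\sum_\alpha\max(H_\alpha(\mu)-R,0)\,\alpha\ \text{ is bounded}.
\end{equation}

Let $\mathcal S$ be the nerve of the sets $U_\alpha$. For $I\in\mathcal S$, choose $\mu_I\in\bigcap_{\alpha\in I}U_\alpha$. By \eqref{onU}, translation by positive multiples of $\alpha\in I$ preserves this intersection, and
\[ H\Big(\mu_I+\sum_{\alpha\in I}s_\alpha\alpha\Big)=H(\mu_I)+s\qquad\text{for }s\in\R_{\geq0}^I. \]
Since $H$ is Lipschitz, $H(\sum s_\alpha\alpha)-s$ is bounded on $\R^I_{\geq0}$. By scaling, $s=\lim_{r\to\infty}H(r\sum s_\alpha\alpha)/r$. So a point has at most one nonnegative expression $\sum s_\alpha\alpha$ with support in $\mathcal S$. This says that the sets $I\in\mathcal S$ are linearly independent and span the cones of a fan. By \eqref{onU}, every point is within bounded distance of its support, so the fan is complete.

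We have shown that $H-t$ is bounded, and this determines the homogeneous map $t=(t_\alpha)$. Two choices of $H$ change by the same amount along the paths of Lemma \ref{flow}, so their difference is bounded. If $\Delta$ is adapted to a fan $\Sigma$, the velocity of such a path is a combination of generators of the smallest cone of $\Sigma$ containing $\mu$. The coordinates $t_\alpha$ of $\Sigma$ then also change by the same amount as the $H_\alpha$, so $\Sigma=\Sigma_\Delta$.

Finally, if $t_\alpha(\mu)$ is large then so is $H_\alpha(\mu)$, and $s_\alpha>0$ in Lemma \ref{flow}. This gives tameness.
\end{proof}

Propositions \ref{mollify} and \ref{fan} prove Theorem \ref{allfans}. The next result computes the fan of a monomial division and is not needed later.

\begin{prop}\label{normalfan}
Let $\Delta$ be a twistable monomial division for which the functions $k_\alpha f_\alpha$ are distinct, as they are when $A$ consists of primitive vectors. For large $y$, the polytope $Q=\{u : k_\alpha(\alpha\cdot u+\log|c_\alpha|)\leq y\text{ for all }\alpha\}$ is simple, and $\Sigma_\Delta$ is its outer normal fan.
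\end{prop}
\begin{proof}
Identify $\partial Q$ with $\{G=y\}\subset N_\R$. By (D1), a facet $F_\alpha$ lies in $C_\alpha$. Thus $dH(\alpha)=e_\alpha$ on $F_\alpha\cup\overline{U}_\alpha$, and the $\alpha$ for which this set contains a given point are linearly independent. In particular, $Q$ is simple.

Let $\mathcal K$ be the $(n-1)$-dimensional complex of linearly independent subsets of $A$. Cover $\partial Q$ by the slightly enlarged facets, and also by the $U_\alpha$. The two nerve maps $\partial Q\to|\mathcal K|$ are linearly homotopic. The first has degree $\pm1$ onto the sphere of the normal fan. The second has degree $\pm1$ onto the sphere of $\Sigma_\Delta$, by \eqref{onU}. The fundamental cycles of these spheres modulo $2$ are therefore homologous. Since they have top dimension in $\mathcal K$, they are equal.
\end{proof}

\subsection{Tame Lagrangians at infinity}

\begin{lem}\label{translate}
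Let $L$ be $\Sigma$-tame with constant $R$, let $\lambda|_L=d\psi$, and put $q(\mu)=\sum\min(t_\alpha(\mu),R+1)\,\alpha$. There is a $\delta>0$, depending only on $\Sigma$, such that translation by $\mu-q(\mu)$ identifies the part of $L$ over $B_\delta(q(\mu))$ with the part over $B_\delta(\mu)$ and preserves $\psi$.
\end{lem}
\begin{proof}
Over $\{t_\alpha>R\}$, the constant vector field $(\alpha,0)$ is tangent to the closed submanifold $L$, and $\lambda$ vanishes on it. Its flow within this open set therefore preserves $L$ and $\psi$. Choose $\delta$ so that each $t_\alpha$ varies by less than $1$ over a distance $\delta$. The vector $\mu-q(\mu)$ is a positive combination of those $\alpha$ with $t_\alpha(\mu)>R+1$. These $t_\alpha$ exceed $R$ on $B_\delta(q(\mu))$ and increase during the translation.
\end{proof}

The image of $q$ is compact, and we obtain the following.
\begin{enumerate}[label=(T\arabic*)]
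\item The primitive $\psi$ is bounded. Over $\delta$-balls it is uniformly Lipschitz for the flat distance of $Y$.
\item $L$ is transverse to $\{|\mu|=r\}$ for large $r$, since $(\mu-q(\mu),0)$ is tangent to $L$.
\item If $h$ is tame with slopes $a$, then its derivatives of each positive order are bounded, as are $h-\sum a_\alpha t_\alpha$ and $dh(\mu)-h$. If no slope vanishes, then $|dh|$ is bounded away from zero near infinity.
\end{enumerate}

\section{The Fukaya-Seidel category of a division}\label{category}

In this section $\Sigma=\Sigma_\Delta$, and tame means $\Sigma$-tame. Inequalities between vectors of angles hold in every coordinate.

\subsection{Definition of the category}

We recall the construction of \cite[Sections 3.1--3.3 and 4.1]{Han19}, which follows Abouzaid and Seidel. Put $w_\alpha=\exp(f_\alpha+i\alpha\cdot\theta)$. For a monomial division this is $c_\alpha z^\alpha$. A compatible almost complex structure is \emph{admissible} if each $w_\alpha$ is holomorphic over $C_\alpha$ near infinity. Fix a function $K$ with all slopes equal to $1$. One forms a directed category on the pushoffs $\phi_{\eps K}(L)$, for countably many $\eps\in[0,\pi)$, with Floer cochains as the morphisms from larger to smaller $\eps$. Inverting the quasi-units between pushoffs of the same brane gives $\cF=\cF_\Delta(W)$. We suppress the compactly supported perturbations that put Lagrangians in general position.

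This construction applies to any division, because it uses only three properties of the monomials.
\begin{itemize}
\item The compactness results \cite[Propositions 3.2, 3.5, 3.6 and Remark 3.8]{Han19} use (D1), holomorphicity, and the identity $dw_\alpha(X_h)=i\,dh(\alpha)\,w_\alpha$.\footnote{No regularity of the $C_\alpha$ is needed. Replacing them by the closures of their interiors preserves (D1) and only weakens admissibility. In the maximum principle, choose $\alpha$ as in Lemma \ref{flow}, so that the given point of the domain (or of its boundary) is a limit of open sets on which $\mu\in C_\alpha$ and $k_\alpha f_\alpha=G$. The differential inequalities then hold at that point by continuity, which suffices for the weak maximum principle.}
\item Admissible structures form a nonempty contractible space. By (D2), the structure $J_g(v,0)=(0,g(v,\cdot))$ is admissible. The others are those that agree with $J_g$ on $(\alpha,0)$ over $C_\alpha$ near infinity, which is a linear condition in the Cayley chart centered at $J_g$.
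\item If $h$ has slopes, then $\phi_h$ preserves admissibility of almost complex structures, since it multiplies $w_\alpha$ by a constant over $C_\alpha$ near infinity.
\end{itemize}

Fix a finitely generated group $\Gamma$ of twisting Hamiltonians containing all $2\pi H_\alpha$. We take the set of objects to be $\Gamma$-invariant and to contain the sections $\cL_h=\phi_h(\{\theta=0\})$ for $h\in\Gamma$, with their canonical brane structures. Every admissible section is isomorphic to one of these up to shift, through the flow of a function with zero slopes. With equivariant Floer data, $\Gamma$ acts strictly on $\cF$ by pushforward functors $F_h$. The monodromy of \eqref{loop} is $F_h$ for $h=-2\pi\sum n_\alpha H_\alpha$.

For objects $X_0,\dots,X_k$ of an $A_\infty$-category $\mathcal A$, with repetitions allowed, let $\mathcal A^\to(X_0,\dots,X_k)$ be the directed category that retains the identities and the morphisms from $X_i$ to $X_j$ for $i<j$. We use the following consequence of \cite[Propositions 3.11, 3.16, and 3.17]{Han19}.
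\begin{enumerate}[label=(F)]
\item For generic $\pi>\eps_0>\dots>\eps_k>0$, the category $\cF^\to(L_0,\dots,L_k)$ is quasi-isomorphic to the directed Floer category of the $\phi_{\eps_iK}(L_i)$, computed with any regular admissible almost complex structures. The Lagrangians may be moved by compactly supported Hamiltonian isotopies.
\end{enumerate}

\subsection{Bounding polygons}

Admissibility allows any almost complex structure on a compact set, however large. The next lemma uses this freedom to make the choice at infinity irrelevant.

\begin{lem}\label{confine}
Let $L_0,\dots,L_k$ be tame and pairwise transverse, with angles satisfying $a^i_\alpha\not\equiv a^j_\alpha$ for all $\alpha$ and all $i\neq j$. Their intersections lie over some ball $\{|\mu|<r_0\}$. For each $C\geq1$ there is an $r_1>r_0$ with the following property.

Suppose that $L_i'$ and its primitive agree with $L_i$ and its primitive over $\{|\mu|\leq r_1\}$, and that the $L_i'$ have no further intersections. Let $J$ be a domain-dependent compatible almost complex structure whose metrics are $C$-bi-Lipschitz to the flat metric over $\{r_0\leq|\mu|\leq r_1\}$. Then every $J$-holomorphic polygon with boundary on a subsequence of the $L_i'$ lies over $\{|\mu|<r_1\}$.
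\end{lem}
\begin{proof}
The $L_i$ are disjoint wherever some $t_\alpha$ is at least their common tameness constant, which gives $r_0$. By Stokes' theorem, the area of a polygon is bounded in terms of the primitives at the finitely many intersection points.

By Lemma \ref{translate}, near infinity the pair $(Y,\bigcup L_i)$ is locally a translate of a piece of a fixed compact region in which $\bigcup L_i$ is embedded. The monotonicity inequalities \cite[Propositions 4.3.1 and 4.7.2]{Sik94} therefore hold with uniform constants: a polygon through the center of a ball of a fixed small radius in the shell has at least a fixed area in that ball. Their proofs use only the isoperimetric inequality and the comparison between symplectic and metric area, so they allow domain dependence. A polygon crossing the shell passes through the centers of a number of disjoint such balls that tends to infinity with $r_1$.
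\end{proof}

Every polygon has corners over $\{|\mu|<r_0\}$, so regularity can be achieved by perturbing $J$ there.

\subsection{Making admissible Lagrangians conical}

Choose $b\in(-\pi,0)^{A_\Sigma}$ generically, so that hypersurfaces $\{\alpha\cdot\theta\equiv b_\alpha\}\subset T$ have a common point only when the corresponding $\alpha$ are linearly independent. Put
\[ \mathfrak f=\{(\nu,\theta)\in S^{n-1}\times T : \alpha\cdot\theta\equiv b_\alpha\text{ whenever }t_\alpha(\nu)>0\},\qquad \Pi=\prod_\alpha(b_\alpha,b_\alpha+2\pi). \]
The set $\mathfrak f$ is closed, subanalytic, and isotropic for the contact form $\nu\cdot d\theta$. Let $\cW=\cW(T^*T,\mathfrak f)$ be the partially wrapped Fukaya category. We use these properties from \cite[Section 2]{GPS24b} and \cite[Section 5.1]{GPS24a}.
\begin{enumerate}[label=(W\arabic*)]
\item Objects are exact branes that are conical and disjoint from $\mathfrak f$ at infinity, and isotopic objects are isomorphic. The directed Floer category of a transverse sequence, computed with almost complex structures that are conical at infinity, maps to $\cW$ and induces the natural maps $HF\to HW$.
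\item $HW(L,L')$ is the colimit of the groups $HF(L^+,L')$ over a cofinal positive isotopy of $L$. A positive isotopy avoiding $\mathfrak f$ is cofinal if its boundary eventually leaves every compact subset of the complement of $\mathfrak f$. If it avoids the boundary of $L'$, its continuation maps are isomorphisms.
\end{enumerate}

Let $L$ be tame with angles $a$ and primitive $\psi$. Fix a smooth nondecreasing function $\kappa_1$ with $\kappa_1(r)=r$ for $r\leq1/2$ and $\kappa_1(r)=1$ for $r\geq2$. For large $\rho$, put $\kappa(r)=\rho\kappa_1(r/\rho)$ and $p(r)=r/\kappa(r)$, and define
\begin{equation}\label{cone}
L^\rho=\big\{\big(r\nu,\ \theta-p'(r)\psi(x)\nu\big) : r\geq0,\ |\nu|=1,\ x=(\kappa(r)\nu,\theta)\in L\big\}.
\end{equation}

\begin{lem}\label{conical}
For large $\rho$, $L^\rho$ is an embedded exact Lagrangian. It agrees with $L$, together with its primitive, for $r\leq\rho/2$, and it is conical for $r\geq2\rho$. There is a $C$ independent of $\rho$ such that, on $L^\rho$ and modulo $2\pi$,
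\begin{equation}\label{near}
|\alpha\cdot\theta-a_\alpha|\leq C/\rho\qquad\text{whenever }r\geq\rho/2\text{ and }t_\alpha(\nu)\geq C/\rho.
\end{equation}
\end{lem}
\begin{proof}
By (T2), the pairs $(r,x)$ with $r\geq\rho/2$ form a manifold. Since $\kappa\,\nu\cdot d\theta=d\psi$ and $\nu\cdot d\nu=0$, the form $\lambda$ pulls back to
\[ p\,d\psi-r\,d(p'\psi)=d\big((p-rp')\psi\big). \]
We have $p=1$ for $r\leq\rho/2$, $p=r/\rho$ for $r\geq2\rho$, and $p'=O(1/\rho)$ throughout. The image point determines $r$ and $\nu$. For fixed $r$ and $\nu$, the map $\theta\mapsto\theta-p'\psi\nu$ differs from the inclusion by a map with Lipschitz constant $O(1/\rho)$, by (T1). The same estimate applies to tangent vectors along which $r$ and $\nu$ are constant. So the parametrization is a proper injective immersion. Finally, \eqref{near} follows from tameness and the boundedness of $\psi$.
\end{proof}

For large $\rho$, \eqref{near} applies at each $\nu$ to the $\alpha$ maximizing $t_\alpha(\nu)$. Thus $L^\rho$ avoids $\mathfrak f$ if $a\in\Pi$. It retracts onto its part over $\{|\mu|\leq\rho/2\}$, so it inherits a brane structure from $L$. By (W1), its isomorphism class $\widetilde L$ in $\cW$ does not depend on $\rho$ or $\psi$.

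If $h$ is tame, then $L_s=\phi_{sh}(L)$ has primitive $\psi_s=\psi+s(dh(\mu)-h)$. By (T3), Lemma \ref{conical} holds uniformly for $s\in[0,1]$. Since $\Pi$ is convex,
\begin{equation}\label{isotopic}
\widetilde{\phi_h(L)}\cong\widetilde L\qquad\text{if both $a$ and $a+(\text{slopes of }h)$ lie in }\Pi.
\end{equation}

\begin{lem}\label{wrap}
Let $L$ and $L'$ be tame and transverse, with angles $a>a'$ in $\Pi$. For large $\rho$, the map $HF(L^\rho,L'^\rho)\to HW(L^\rho,L'^\rho)$ is an isomorphism.
\end{lem}
\begin{proof}
Let $h$ be tame with the positive slopes $b_\alpha+2\pi-a_\alpha$, and let $L_s$ be as above. The boundary at infinity of $L_s^\sigma$ is
\[ \{(\nu,\theta-\psi_s\nu/\sigma) : (\sigma\nu,\theta)\in L_s\}. \]
The contact form takes the value $(dh(\mu)-\partial_s\psi_s)/\sigma=h(\sigma\nu)/\sigma$ on its velocity with respect to $s$. Because $\sigma\nu\cdot d\theta=d\psi_s$ on $L_s$, it takes the value $\psi_s/\sigma^2$ on its velocity with respect to $\sigma$. Follow the path $\sigma=\rho/(1-s)$ for $s\in[0,1)$. The total is
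\[ h(\sigma\nu)/\sigma+\psi_s/\rho. \]
By (T3), the first term is bounded below by a positive constant. The second is $O(1/\rho)$ by (T1). So the isotopy is positive for large $\rho$.

The angles $a^s_\alpha$ of $L_s$ increase from $a_\alpha$, and
\[ b_\alpha+2\pi-a^s_\alpha=(1-s)(b_\alpha+2\pi-a_\alpha). \]
The error in \eqref{near} is $C(1-s)/\rho$. For large $\rho$, the isotopy therefore avoids both $\mathfrak f$ and the boundary of $L'^\rho$. Also by \eqref{near}, every limit point of the boundaries as $s\to1$ lies in $\mathfrak f$. Now apply (W2).
\end{proof}

\begin{prop}\label{compare}
For every finite sequence of objects of $\cF$, there is a quasi-isomorphism $\cF^\to(L_0,\dots,L_k)\simeq\cW^\to(\widetilde L_0,\dots,\widetilde L_k)$.
\end{prop}
\begin{proof}
The pushoffs $\phi_{\eps_iK}(L_i)$ in (F) are tame by Proposition \ref{fan}, and their angles decrease and lie in $\Pi$. Take $r_0$ and $r_1$ from Lemma \ref{confine}, and then $\rho>2r_1$ large. By \eqref{near}, the Lagrangians $(\phi_{\eps_iK}L_i)^\rho$ have no new intersections.

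Choose almost complex structures that are generic over $\{|\mu|<r_0\}$ and standard for the flat metric over $\{r_0\leq|\mu|\leq r_1\}$. Extend them to be admissible at infinity for the original Lagrangians, and conical at infinity for the modified ones. By Lemma \ref{confine}, the two directed Floer categories count the same polygons. The first computes $\cF^\to$ by (F). The second computes $\cW^\to$ by (W1), Lemma \ref{wrap}, and \eqref{isotopic}.
\end{proof}

\subsection{Split-generation by sections}

\begin{lem}\label{fibers}
Finitely many of the objects $\widetilde{\cL}_h$, $h\in\Gamma$, split-generate $\cW$.
\end{lem}
\begin{proof}
By \cite[Theorem 1.1]{GPS24a}, $\operatorname{Perf}\cW^{\mathrm{op}}$ is equivalent to the category of compact objects among sheaves on $T$ with microsupport at infinity in $\mathfrak f$. The cotangent fiber at a point outside the image of $\mathfrak f$ corresponds to a corepresentative of the stalk at that point. These fibers split-generate if their stalk functors jointly detect nonzero sheaves.

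The image of $\mathfrak f$ is the arrangement $\bigcup\{\alpha\cdot\theta\equiv b_\alpha\}$, and $\mathfrak f$ lies in the union of the conormals of its strata. So the sheaves in question are locally constant on the strata \cite[Proposition 8.4.1]{KS90}. Suppose that a nonzero such sheaf vanishes off the arrangement. Near a stratum of maximal dimension on which it is nonzero, it is a constant sheaf on a subspace of positive codimension. Its microsupport then contains a line in a cotangent fiber. But the part of $\mathfrak f$ over any point lies in a cone spanned by linearly independent vectors, by the choice of $b$. This is a contradiction.

Let $x\in M_\R$ lie in a bounded fundamental domain and project to a point off the arrangement. Choose integers $n_\alpha$ such that $a=(\alpha\cdot x+2\pi n_\alpha)_\alpha$ lies in $\Pi$, and put $h=-2\pi\sum n_\alpha H_\alpha$. The fiber $\{\theta=x\}$ is tame with angles $a$ and is unchanged by \eqref{cone}. The function $h-x$ has slopes $-a$, and its flow takes the fiber to $\cL_h$. By \eqref{isotopic}, the fiber is isomorphic to $\widetilde\cL_h$. Only finitely many $h$ occur.
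\end{proof}

\begin{thm}\label{generate}
Finitely many of the sections $\cL_h$ split-generate $\cF$.
\end{thm}
\begin{proof}
Let $L$ be an object. By Lemma \ref{fibers}, the identity of $\widetilde L$ factors in $H^0\Tw\cW$ through a twisted complex whose entries are shifts of $\widetilde\cL_{h_1},\dots,\widetilde\cL_{h_m}$, taken from a fixed finite set. Order the entries so that the differential increases the index. The complex and the two morphisms then belong to
\[ \Tw\cW^\to(\widetilde L,\widetilde L,\widetilde\cL_{h_1},\dots,\widetilde\cL_{h_m},\widetilde L). \]
Their composite goes from the second copy of $\widetilde L$ to the last, and it induces a bijection on cohomology classes of morphisms out of the first copy.

Transport these data by Proposition \ref{compare}. We obtain morphisms $L\to P\to L$ in $H^0\Tw\cF$, where $P$ is a twisted complex of the $\cL_{h_i}$, such that left multiplication by the composite is bijective on $H^0\hom(L,L)$. The composite therefore has a right inverse, and $L$ is a retract of $P$.
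\end{proof}

\section{Monodromy}\label{monodromy}

Write $\cX=\cX_\Sigma$. For $h\in\Gamma$ with slopes $-2\pi n_\alpha$, put $\cO(h)=\cO(\sum_{\alpha\in A_\Sigma}n_\alpha D_\alpha)$. For $I\subset A_\Sigma$, let $\Sigma_I$ be the full subcomplex on $I$ of the simplicial sphere of $\Sigma$. The $M$-graded pieces of the Ext groups are
\begin{equation}\label{ext}
\Ext^j(\cO(h'),\cO(h))_m\cong\widetilde H^{j-1}(\Sigma_I;\C),\qquad I=\{\alpha : n_\alpha-n'_\alpha+m\cdot\alpha<0\},
\end{equation}
with $\widetilde H^{-1}(\emptyset)=\C$; see \cite[Theorem 9.1.3]{CLS11} and \cite[Proposition 4.1]{BH09}. Let $\cC$ be the ordinary category with objects $h\in\Gamma$ and morphisms $\Hom(\cO(h'),\cO(h))$. The characters $\chi^m$ with $I=\emptyset$ form a basis, and $\Gamma$ acts on $\cC$ by tensor product.

\subsection{Floer cohomology of sections}

The graphs of $dh_0$ and $dh_1$ in $Y$ meet at the critical points of the functions $h_0+2\pi m-h_1$, for $m\in M$. We call $m$ the \emph{weight} of the intersection point. Polygons lift to $N_\R\times M_\R$, so all Floer operations respect weights. The degree of an intersection point is its Morse index.

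\begin{prop}\label{sections}
The weight $m$ part of $H^j\hom_\cF(\cL_{h'},\cL_h)$ is given by the right side of \eqref{ext}. The degree zero cohomology category of the $\cL_h$ is isomorphic to $\cC$, compatibly with weights and with the $\Gamma$-actions.
\end{prop}
\begin{proof}
Put $h_0=h'+\eps K+2\pi m$, $h_1=h$, and $\xi=h_0-h_1$. The slopes of $\xi$ are $a_\alpha=\eps+2\pi(n_\alpha-n_\alpha'+m\cdot\alpha)$. They are nonzero, and negative exactly on $I$.

Let $J_c$ be the constant complex structure associated with $c$ times the Euclidean metric, and put $J_t=(\phi_{(1-t)h_0+th_1})_*J_c$. By (T3) and Lemma \ref{confine}, we may compute with $J_t$. The Hessian of $\xi$ is bounded. For large $c$, Floer's argument \cite{Flo89} therefore identifies the $J_t$-holomorphic strips with gradient lines of $\xi$, and the Floer complex with the Morse complex. Since $|d\xi|$ is bounded away from zero near infinity, the cohomology is $H^*(N_\R,\{\xi\leq-C\})$ for large $C$. By (T3), these sublevel sets are interleaved with those of $\sum a_\alpha t_\alpha$. In both families, inclusions at very negative levels are homotopy equivalences, so the homotopy types agree. The latter sets are homotopy equivalent to $\Sigma_I$, by shrinking the coordinates $t_\alpha$ with $\alpha\notin I$ to zero. This proves the first claim.

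For products we use the method of \cite[Proposition 3.22]{Han19}. Call a function \emph{standard} if its radial derivative is positive away from $0$ and it is a constant plus a multiple of $|\mu|^2$ near $0$. If $\xi=h_0-h_1$ has positive slopes, then its radial derivative is positive near infinity by (T3). Taking a smoothed maximum with a large, slowly increasing standard function makes $\xi$ standard by a compactly supported change. The unique critical point then gives a generator $s(h_0,h_1)$ of the corresponding weight space. The set of such changes is convex, so this class does not depend on the change. The classes are preserved by adding an element of $\Gamma$ or of $2\pi M$ to both functions.

Suppose that $h_0-h_1$ and $h_1-h_2$ are both standard. Then so is their sum, and the three lifted graphs meet at a single point. Any triangle has zero area and is constant. After applying $\phi_{-h_2}$, the graphs near this point are $\{\theta=c_i\mu\}$ with $c_0>c_1>c_2=0$. The linearized problem splits into $n$ rank one problems of index zero, so it is regular. These local models form a connected family, so the count is a universal sign. Absorbing it into the generators gives
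\[ s(h_1,h_2)\,s(h_0,h_1)=s(h_0,h_2). \]
The class $s(h'+\eps K,h')$ spans its Floer cohomology group. It is therefore a nonzero multiple of a quasi-unit, and is invertible in $\cF$. The product rule now shows that
\[ \chi^m\longmapsto s(h'+\eps K+2\pi m,\,h)\;s(h'+\eps K,\,h')^{-1} \]
is independent of $\eps$ and defines the required isomorphism.
\end{proof}

\subsection{Monodromy on the whole category}

Let $\cF^s$ be the full subcategory on the $\cL_h$. Keeping the morphisms of negative degree and the closed morphisms of degree zero gives a $\Gamma$-invariant subcategory $\tau_{\leq0}\cF^s$. By Proposition \ref{sections}, its projection to $\cC$ is a quasi-isomorphism. The equivariant diagram $\cC\xleftarrow{\sim}\tau_{\leq0}\cF^s\hookrightarrow\cF$ yields an equivariant functor
\[ \iota\colon\Tw\cC\to\Tw\cF,\qquad h\mapsto\cL_h. \]

Let $S=\C[x_\alpha:\alpha\in A_\Sigma]$ be the Cox ring, graded by $\Pic\cX=\Z^{A_\Sigma}/M$. The grading is positive because $\Sigma$ is complete, so finitely generated graded modules have finite free resolutions. Thus $\Tw\cC$ is the bounded derived category of such modules. Since $\Coh\cX$ is the Serre quotient by the modules supported on the irrelevant locus,
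\[ D^b\Coh(\cX)\simeq\Tw\cC/\cN, \]
where $\cN$ consists of the complexes that are exact on $\cX$. We first show that $\iota$ factors through this quotient.

\begin{lem}\label{projective}
If $\Sigma$ is projective, then $\iota(\cN)=0$.
\end{lem}
\begin{proof}
Let $P\in\cN$, and let $\cL_{h_1},\dots,\cL_{h_m}$ split-generate $\cF$. Choose $h$ so that $\cO(h)$ is pulled back from a sufficiently ample line bundle on the coarse space. By Serre vanishing, there are no higher Ext groups from any $\cO(h_i)$ to any term of $P\otimes\cO(h)$. By Proposition \ref{sections}, the same holds in $\cF$. Filtering by terms, we see that $H^*\hom(\cL_{h_i},F_h\iota P)$ is the cohomology of the complex $\Hom(\cO(h_i),P\otimes\cO(h))$. This complex is exact, since it is obtained by taking sections of a bounded exact complex of acyclic sheaves. Hence $F_h\iota P=0$, and so $\iota P=0$.
\end{proof}

\begin{lem}\label{general}
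For any $\Sigma$, we have $\iota(\cN)=0$.
\end{lem}
\begin{proof}
The irrelevant locus is the union of the subspaces $\{x_\alpha=0:\alpha\in I\}$ over the sets $I$ that do not span a cone. A module supported there has a finite filtration by modules over the polynomial rings $S/(x_\alpha:\alpha\in I)$, and these have finite free resolutions over those rings. So it suffices to treat a twist $P$ of the Koszul complex on $(x_\alpha)_{\alpha\in I}$. It is a cube with vertices $h_B=h+2\pi\sum_{\alpha\in B}H_\alpha$, for $B\subset I$, whose edges are nonzero morphisms of weight zero. It is enough to show that $\hom(\cL_{h'},\iota P)$ is acyclic for each $h'\in\Gamma$.

Choose a projective simplicial refinement $\Sigma'$ of $\Sigma$ \cite[Theorems 6.1.18 and 11.1.9]{CLS11}. For a sufficiently divisible $d$, each of its rays has a lattice generator $\beta$ with all $t_\alpha(\beta)\in\Z$ and $\sum_\alpha t_\alpha(\beta)=d$. We have
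\[ \beta=\sum_\alpha t_\alpha(\beta)\alpha,\qquad t_\alpha=\sum_\beta t_\alpha(\beta)t'_\beta. \]
So a $\Sigma$-tame function with slopes $a$ is $\Sigma'$-tame with slopes $\sum_\alpha t_\alpha(\beta)a_\alpha$. Thus, for a combinatorial division of $\Sigma'$, the elements of $\Gamma$ are twisting Hamiltonians and $K/d$ has all slopes equal to $1$. Form the category $\cF'$ of this division using $K/d$ and a group $\Gamma'\supset\Gamma$. Let $\cC'$ and $\iota'$ be the associated category and functor.

Consider the sequence consisting of $\cL_{h'}$ followed by the $\cL_{h_B}$ in order of decreasing $|B|$. Push it off by small multiples of $K$. By (F) and Lemma \ref{confine}, its directed categories in $\cF$ and $\cF'$ can be computed from the same polygons. They are therefore quasi-isomorphic, compatibly with weights on cohomology.

The complex $\iota P$ is represented in this directed category, with a differential that strictly decreases $|B|$. The transported complex has the same shape, so it is defined over $\tau_{\leq0}\cF'^s$. It is thus $\iota'P'$ for a cube $P'$ in $\cC'$ with nonzero edges of weight zero. In the Cox variables $x'_\beta$ of $\Sigma'$, each edge in the direction $\alpha$ is a nonzero multiple of $\prod_\beta(x'_\beta)^{t_\alpha(\beta)}$.

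Given a cone $\sigma'$ of $\Sigma'$, choose a cone $\sigma\supset\sigma'$ of $\Sigma$ and an element $\alpha\in I$ that is not a generator of $\sigma$. Then $t_\alpha$ vanishes on $\sigma'$, so all edges in the direction $\alpha$ are invertible on the chart of $\sigma'$. Hence $P'$ is exact on $\cX_{\Sigma'}$, and $\iota'P'=0$ by Lemma \ref{projective}. It follows that $\hom_\cF(\cL_{h'},\iota P)\simeq\hom_{\cF'}(\cL_{h'},\iota'P')$ is acyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The fan is given by Proposition \ref{fan}. By Lemma \ref{general}, $\iota$ descends to a $\Gamma$-equivariant functor
\[ \bar\iota\colon D^b\Coh(\cX)\to\Tw\cF,\qquad\cO(h)\mapsto\cL_h. \]
Fix $h'$. As $h$ varies, the maps $R\Hom(\cO(h'),\cO(h))\to\hom(\cL_{h'},\cL_h)$ form a morphism of $\cC$-modules, or equivalently of complexes of graded $S$-modules. Let $Z$ be its cone. For each maximal cone $\sigma$, put $y_\sigma=\prod_{\alpha\notin\sigma}x_\alpha$.

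The morphism is an isomorphism in degrees $\leq0$ by Proposition \ref{sections}. On either side, a high power of $y_\sigma$ takes a given homogeneous class of positive degree to a group \eqref{ext} with $I\subset\sigma$, and that group vanishes. So each $y_\sigma$ acts locally nilpotently on $H^*Z$.

All twists of the Koszul complex on the $y_\sigma$ lie in $\cN$, and both modules vanish on $\cN$. So the tensor product of $Z$ with this Koszul complex is acyclic. Now remove its factors one at a time. If the cone of $y_\sigma$ on a complex is acyclic and $y_\sigma$ is locally nilpotent on the cohomology of that complex, then the complex is acyclic. We conclude that $Z$ is acyclic, so $\bar\iota$ is fully faithful.

The image of $\bar\iota$ contains the sections. It is closed under retracts because $D^b\Coh(\cX)$ is idempotent complete. By Theorem \ref{generate}, it is all of $\Tw\cF$. Equivariance identifies the action of the $F_h$ with that of the functors $(\cdot)\otimes\cO(h)$.
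\end{proof}

\subsection{Tropical and non-twistable divisions}\label{tropical}

We return to monomial divisions, with arbitrary nonzero coefficients, and work in the coordinate $u=\Log z$. Put $\ell_\alpha=k_\alpha(\alpha\cdot u+\log|c_\alpha|)$, so that $G=\max\ell_\alpha$. Suppose that the $|c_\alpha|$ are generic. Then, near infinity, the $\alpha$ with $\ell_\alpha=G$ at a given point are linearly independent, because each minimal linear relation among the exponents allows at most one value of $G$. So $\{G\leq y\}$ is a simple polytope for large $y$, with a fixed normal fan $\Sigma$.

\begin{lem}\label{stretch}
Suppose that the $|c_\alpha|$ are generic. Fix a compact subset of $(\C^*)^n$ and a sufficiently small $\delta>0$. There is a toric K\"ahler form $\omega'=\omega+d\eta$, with surjective moment map $\mu'$, such that:
\begin{enumerate}[label=(\alph*)]
\item $\eta=\sum\gamma_\alpha(u)\,d(\alpha\cdot\theta)$, where $\gamma_\alpha$ vanishes on the compact set and wherever $\ell_\alpha\leq G-\delta$;
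\item near each point, $d\eta$ is the pullback of a nonnegative $(1,1)$-form by the monomials $z^\alpha$ with $\ell_\alpha\geq G-\delta$ at that point;
\item $t_\alpha(\mu')\to\infty$ as $u\to\infty$ in $\{\ell_\alpha\geq G-\delta/2\}$.
\end{enumerate}
\end{lem}
\begin{proof}
If $I$ is not the set of generators of a cone of $\Sigma$, the piecewise affine function $\max_{\alpha\in I}(G-\ell_\alpha)$ is positive on $\{G\geq y\}$. This set is a finite union of polyhedra, so the infimum is positive. For small $\delta$, the set $\{\alpha:\ell_\alpha\geq G-\delta\}$ therefore generates a cone of $\Sigma$ at every point near infinity.

Let $\widetilde G$ be the expected value of $\max(\ell_\alpha+\zeta_\alpha)$, where the $\zeta_\alpha$ are independent, with a smooth density that is positive exactly on $(-\delta/2,\delta/2)$. This is a smooth convex function of the $\ell_\alpha$, and $\nabla\widetilde G=\sum\tau_\alpha k_\alpha\alpha$, where $\tau_\alpha$ is the probability that $\alpha$ attains the maximum. The function $\tau_\alpha$ vanishes where $\ell_\alpha\leq G-\delta$, and it is bounded away from zero where $\ell_\alpha\geq G-\delta/2$.

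Add $\chi(\widetilde G)$ to the K\"ahler potential, where $\chi$ is smooth, convex, nondecreasing, and zero up to a large value. Then $\mu'=\mu+\sum\gamma_\alpha\alpha$ with $\gamma_\alpha=\chi'(\widetilde G)\tau_\alpha k_\alpha$, which gives (a) and (b). Since $t_\alpha$ is Lipschitz, $t_\alpha(\mu')\geq\gamma_\alpha-C|\mu|$. If $\chi'$ grows fast enough, then (c) holds and the potential is superlinear, so that $\mu'$ is onto.
\end{proof}

The tropical division with parameter $\delta$ has $k_\alpha=1$ and $C_\alpha=\{|c_\alpha z^\alpha|\geq(1-\delta)\max_\beta|c_\beta z^\beta|\}$. In this case, $\Sigma$ is the fan over a regular triangulation of the boundary of $\conv(A)$.

\begin{cor}\label{tropcor}
For generic $|c_\alpha|$, there is a toric K\"ahler form for which every tropical division $\Delta^t$ with small parameter is twistable and adapted to $\Sigma$. Hence $\Tw\cF_{\Delta^t}(W)\simeq D^b\Coh(\cX_\Sigma)$, compatibly with monodromy.
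\end{cor}
\begin{proof}
Combine Lemma \ref{stretch}(c), Proposition \ref{mollify}, and Theorem \ref{main}.
\end{proof}

If $\conv(A)$ is simplicial and the coefficients of its non-vertices are small, then $\Sigma$ is its face fan. We then obtain the statement of \cite[Conjecture 3.45]{Han19} for the whole category; for sections, compare \cite{BHH26}. In general, \cite{GS22,Zho20}, combined with \cite{Kuw20,GPS24a}, identify $D^b\Coh(\cX_\Sigma)$ with the derived Fukaya category of $(\C^*)^n$ stopped at the core of a fiber of $W$. So Corollary \ref{tropcor} proves \cite[Conjecture 3.44]{Han19} when the Fukaya-Seidel category is taken in that partially wrapped sense. We make no comparison with the model defined by vanishing cycles.

Finally, call a monomial division \emph{thick} if, for some $\delta_0>0$, each $C_\alpha$ contains $\{\ell_\alpha\geq G-\delta_0\}$ near infinity. The following result puts no condition on the coefficients or the K\"ahler form.

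\begin{thm}\label{thick}
Let $\Delta$ be a thick monomial division admitting a function $K$ with all slopes equal to $1$, so that $\cF_\Delta(W)$ is defined. Let $\Gamma$ be any finitely generated group of twisting Hamiltonians preserving the set of objects, and suppose that all objects are admissible outside one compact set. Let $\Sigma$ be the normal fan obtained from a small generic perturbation of the $|c_\alpha|$. Then there is a fully faithful $\Gamma$-equivariant functor
\[ \cF_\Delta(W)\hookrightarrow D^b\Coh(\cX_\Sigma), \]
where a twisting Hamiltonian for \eqref{loop} acts on the right by $(\cdot)\otimes\cO(\sum_{\alpha\in A_\Sigma}n_\alpha D_\alpha)$.
\end{thm}
\begin{proof}
Enlarge the compact set so that thickness and the slope conditions for $K$ and $\Gamma$ hold outside it. All intersection points lie inside it. We may therefore choose all almost complex structures to be admissible outside this same set.

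Apply Lemma \ref{stretch} to the perturbed coefficients, with both $\delta$ and the perturbation much smaller than $\delta_0$. Then $\gamma_\alpha$ is supported in the interior of $C_\alpha$. By (a), $\eta$ vanishes on every object and on its pushoffs, so these remain exact Lagrangians for $\lambda+\eta=\mu'\cdot d\theta$. By (b), our almost complex structures are compatible with $\omega'$. For $h=K$ or $h\in\Gamma$, the flow of $X_h$ preserves $\eta$. So $X_h$ is also the $\omega'$-Hamiltonian vector field of $h+\eta(X_h)$. Thus the moduli spaces defining the category, the quasi-units, and the action are unchanged when $\omega$ is replaced by $\omega'$.

Let $\Delta'$ consist of the regions $C'_\alpha$ where the perturbed $\ell_\alpha$ is maximal. Near infinity we have $C'_\alpha\subset C_\alpha$. So $\cF_\Delta(W)$ is, equivariantly, a full subcategory of the category defined by $\Delta'$ and $\omega'$. By (c) and Proposition \ref{mollify}, $\Delta'$ is twistable and adapted to $\Sigma$. The result follows from Theorem \ref{main}, whose proof gives equivariance for any finitely generated group of twisting Hamiltonians.
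\end{proof}

\end{document}
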